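\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Pd}{\mathbb P\operatorname{div}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Determining modes for the 2D Navier--Stokes equations]{Determining modes for the 2D Navier--Stokes equations: sharpness of the linear Grashof bound}
\author{Claude}
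\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jones and Titi proved that the first $cG$ Fourier modes are determining for the 2D periodic Navier--Stokes equations, where $G$ is the Grashof number. We show that this is optimal up to a power of $\log G$. For every large $L$ we construct a time-periodic force with $G\le L^2(\log L)^C$, and two distinct time-periodic solutions whose modes with $|k|\le L$ coincide at all times. Thus the number of determining modes does not follow the law $G^{2/3}$ of the attractor dimension, and no algorithm based on low modes can improve the worst-case resolution of nudging by more than a logarithmic factor.
\end{abstract}

\section{Introduction}

\subsection{Data assimilation and determining modes}
We consider the Navier--Stokes equations (NSE), with viscosity normalized to one,
\begin{equation}\label{NSE}
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla\pi=f,\qquad \nabla\cdot u=0,
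\end{equation}
for periodic fields of zero mean on $[0,2\pi]^2$. The Grashof number of $f\in L^\infty(0,\infty;L^2)$ is $G=\limsup_{t\to\infty}\|f(t)\|$, where $\|\cdot\|$ is the $L^2$ norm. The first $N$ Stokes modes are \emph{determining at level $G$} if the following holds. Whenever $u_1,u_2$ solve \eqref{NSE} with forces of Grashof number at most $G$, and both $f_1-f_2$ and the first $N$ modes of $u_1-u_2$ tend to zero in $L^2$, then $\|u_1-u_2\|\to0$. Let $N(G)$ be the least such $N$.

The notion is due to Foias and Prodi \cite{FP}. The estimate $N(G)\lesssim G(1+\log G)^{1/2}$ of \cite{FMTT} was improved by Jones and Titi \cite{JT} to
\begin{equation}\label{JT}
N(G)\le cG .
\end{equation}
An explicit constant is given in \cite{IT}.

The same mechanism underlies data assimilation by nudging, where the observed low modes of the error are fed back into the model and viscosity damps the rest. Azouani, Olson and Titi \cite{AOT} proved synchronization from the modes $|k|\le L$ when $L^2\gtrsim G(1+\log G)$. Cao, Giorgini, Jolly and Pakzad \cite{CGJP} treated the 3D Ladyzhenskaya model. They observed that the feedback selects the observed solution even when uniqueness is not available, and they deduced that finitely many modes are determining.

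\subsection{The gap with the attractor dimension}
The global attractor of \eqref{NSE} has dimension at most $cG^{2/3}(1+\log G)^{1/3}$ \cite{CFT}. The exponent $2/3$ is attained \cite{Liu}, and it agrees with Kraichnan's count of degrees of freedom. Whether \eqref{JT} can be lowered to this order has remained open. Computations for particular forces need far fewer modes than the theory requires \cite{OT,GOT}. Ilyin and Titi \cite{IT} point out the gap, and close it for the NSE with linear damping. Kalantarov, Kostianko and Zelik \cite{KKZ} stress that the sharpness of bounds such as \eqref{JT} is unstudied, and show that one nonlinear functional is determining for generic autonomous parabolic equations. To our knowledge, the largest lower bound for $N(G)$ available from the literature has order $G^{2/3}$ and comes from bifurcations of Kolmogorov flows \cite{MS,Liu}.

\subsection{Results in this paper}
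Let $P_L$ be the projection onto the modes $|k|\le L$.

\begin{thm}\label{main}
There is an absolute constant $C$ such that, for every sufficiently large integer $L$, there exist a time-periodic force $f$ and two time-periodic strong solutions $u_1,u_2$ of \eqref{NSE} with this force satisfying
\[
\sup_t\|f(t)\|\le L^2(\log L)^C,\qquad P_Lu_1\equiv P_Lu_2,\qquad \inf_t\|u_1(t)-u_2(t)\|>0 .
\]
\end{thm}

\begin{cor}\label{cor}
For an absolute constant $C$ and all large $G$,
\[
G(\log G)^{-C}\le N(G)\le cG .
\]
Moreover, if $L$ is large and $L^2(\log L)^{C}\le G$, no rule that computes an approximation of $u$ from $f$ and $P_Lu$ synchronizes with every solution of Grashof number at most $G$.
\end{cor}

We do not optimize the power of the logarithm. Our force depends on time, as \eqref{JT} allows, and we make no claim about the sharp order for stationary forces.

An instability of size $1/L$ costs only $G\sim L^2$. The difficulty is to make the low modes of the difference vanish \emph{exactly}. A function with a spectral gap cannot decay too quickly (see \cite{Koosis} for Beurling's theorem), so the difference has to be sustained far from the instability at almost no cost.

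Our construction resembles the nudging mechanism of \cite{AOT,CGJP} in that low modes are controlled and viscosity damps the rest. We prescribe a field $v$ without low modes and synchronize the difference with $v$ by a low-mode feedback. No external feedback is allowed, so the nonlinearity must generate it. This is done by small traveling waves whose mean stress is linear in the local velocity. That is the anisotropic kinetic alpha effect of Frisch, She and Sulem \cite{FSS}. Realizing a prescribed stress by oscillations goes back to \cite{Sh,DS}. The field $v$ consists of rings where energy is supplied, wakes carried from the rings by fast streams, and potential waves fed by the wakes. Passing from a solution $w$ of the linearized equation to the pair $u\pm w$ is a device of Golovkin \cite{Go}.

\subsection*{Organization of this paper}
Section 2 collects notation and kernel estimates. Section 3 turns an approximate solution of the linearized NSE into an exact one. Section 4 constructs the approximate solution, and Section 5 proves the main results. The kernel estimates are proved in Appendix A.

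\section{Notation and Preliminaries}

Until Section 5 we work on $\mathbb T=(\mathbb R/2\pi L\mathbb Z)^2$ and put $\ell=\log L$. Points are $p=(x,y)$, and $|p|$ is the distance to $0$ on $\mathbb T$. The constants $C,c$ are absolute. Exponents of $\ell$ are always fixed before $L\to\infty$.

We write $\mathbb P$ for the Leray projection, $\nabla^\perp=(-\partial_y,\partial_x)$, and $\mathcal S$ for the traceless symmetric matrices. The traceless part of $a\otimes b+b\otimes a$ is denoted by $a\odot b$. The NSE linearized at $u$ are
\begin{equation}\label{lin}
(\partial_t-\Delta)w+\Pd(u\odot w)=0 .
\end{equation}
For bounded $F$ on $\mathbb R\times\mathbb T$ we set $\cG F(t)=\int_0^\infty e^{s\Delta}\Pd F(t-s)\,ds$.

A \emph{weight of slope $\Lambda$} is a function $V>0$ on $\mathbb T$ such that $\log V$ is $\Lambda$-Lipschitz. We use the norms
\[
\|F\|_{V,\infty}=\sup_{t,p}|F|/V,\qquad \|F\|_{V,4}=\sup_{t,p}\|F(t)/V\|_{L^4(B(p,1))}.
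\]

\begin{lem}[\textbf{Filters}]\label{filter}
There is an even function $\chi$, depending on $L$, equal to $1$ on $[-1,1]$ and supported in $[-3,3]$, with the following properties. Let $\ell^2\le B\le\ell^M$ with $M$ fixed, and let $\mu=cB/\ell$. Let $S_B$ and $S_B^x$ be the multipliers with symbols $\chi(\xi_1/B)\chi(\xi_2/B)$ and $\chi(\xi_1/B)$.
\begin{enumerate}
\item The $j$th derivatives of the kernel of $S_B$ are bounded by $C_jB^{2+j}e^{-\mu|p|}$. Those of the one-dimensional kernel of $S_B^x$ are bounded by $C_jB^{1+j}e^{-\mu|x|}$.
\item The kernel $k_s$ of $e^{s\Delta}\Pd(1-S_B)$ satisfies
\[
\int_0^\infty\!\!\int_{\mathbb T}|k_s(p)|\,(1+B|p|)\,e^{\mu|p|/2}\,dp\,ds\le \ell^C/B .
\]
\end{enumerate}
\end{lem}

Suppose $V$ has slope at most $\mu/2$. Minkowski's inequality then gives, in either of the two norms,
\begin{equation}\label{ops}
\|S_BF\|\le\ell^C\|F\|,\qquad
\|(1-S_B)F\|\le\frac{\ell^C}{B}\|\nabla F\|,\qquad
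\|\cG(1-S_B)F\|\le\frac{\ell^C}{B}\|F\| .
\end{equation}
We also have
\begin{equation}\label{Bern}
\|\nabla^jS_BF\|_{V,\infty}\le C_jB^{2+j}\|F\|_{V,4}.
\end{equation}

Finally, we recall the classical sublevel estimate (see \cite{CCW}).

\begin{lem}\label{vdC}
If $j\ge1$ and a real function satisfies $|\phi^{(j)}|\ge a$ on an interval, then $|\phi|\le s$ on a subset of measure at most $C_j(s/a)^{1/j}$.
\end{lem}

\section{The feedback construction}

\begin{defn}\label{approx}
An \emph{approximate solution with parameters $(\Lambda,\epsilon)$} consists of the following.
\begin{enumerate}
\item[(A1)] A weight $W$ of slope $\Lambda$, and a weight $\eta$ of slope $1$ with $L^{-3}\le\eta\le1$.
\item[(A2)] A smooth stationary solenoidal field $U$ of zero mean, with $|\partial^\alpha U|\le\Lambda^{|\alpha|+1}$ for $|\alpha|\le\ell$, and $|\nabla U|+|\nabla^2U|\le\Lambda\sqrt\eta$.
\item[(A3)] A solenoidal field $v$ with no Fourier modes in $|\xi|\le1$, such that everywhere
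\[
|\partial^\alpha v|\le\Lambda^{|\alpha|+1}W\quad(|\alpha|\le\ell),\qquad \max_{|\alpha|\le29}|\partial^\alpha v|\ge W/\Lambda .
\]
\item[(A4)] A stationary field $\cA$ of linear maps $\mathbb R^2\to\mathcal S$, supported in $\{\eta=1\}$, with $|\cA|+|\nabla\cA|\le\Lambda$.
\item[(A5)] An $\mathcal S$-valued field $\Sigma$ with $|\Sigma|\le\epsilon\eta W$ and
\[
(\partial_t-\Delta)v+\Pd(U\odot v+\cA v)=\Pd\Sigma .
\]
Both $v$ and $\Sigma$ have the form $F_0(p)+\Re(e^{-i\nu t}F_1(p))$, with an integer $1\le\nu\le\Lambda$.
\end{enumerate}
\end{defn}

\begin{thm}[\textbf{From approximate to exact solutions}]\label{exact}
For each $M\ge1$ there are $M_1,M_2$ with the following property. Let $L$ be large, and suppose that there is an approximate solution with $\Lambda=\ell^M$ and $\epsilon=\ell^{-M_1}$. Then there are solenoidal fields $u,w\in L^\infty(\mathbb R;H^2)$ of zero mean, $2\pi$-periodic in time, that solve \eqref{lin}. The field $w$ has no modes in $|\xi|\le1$, $\inf_t\|w(t)\|>0$, and
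\[
\sup_t\|\partial_tu-\Delta u+\Pd(u\otimes u)\|\le\ell^{M_2}\|\sqrt\eta\| .
\]
\end{thm}

\begin{proof}
We look for $u=U+u'$ and $w=v+e$. By (A5), the error $e$ must satisfy
\begin{equation}\label{err}
(\partial_t-\Delta)e+\Pd\big(\Sigma-\cA v+U\odot e+u'\odot(v+e)\big)=0 .
\end{equation}
The unknown will be an $\mathcal S$-valued stress $\Xi$. The field $u'$ will produce the stress $\cA v$ together with a feedback that cancels the low modes of $\Xi$. Throughout the proof, $\|\cdot\|_X=\|\cdot\|_{\eta W,4}$ and $\|\Xi\|_X\le4\epsilon$.

\subsection*{Step I} We choose the parameters.

Fix $t$. On a ball of radius $c\Lambda^{-32}$ the weight $W$ is constant up to a factor $2$. By (A3), some directional derivative of order at most $29$ of a component of $v$ has modulus at least $cW/\Lambda$ throughout that ball. Lemma \ref{vdC} and a covering give
\begin{equation}\label{sub}
|\{|v|\le sW\}\cap B(p,1)|\le\Lambda^Cs^{1/29},\qquad 0<s\le1 .
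\end{equation}
Take $s=\sqrt\delta$. It follows that $\varphi=\delta^2W^2/(|v|^2+\delta^2W^2)$ has $L^4$ norm at most $\Lambda^C\delta^c$ on every unit ball.

Put $B_1=\ell^{C_0}\Lambda$, where the absolute constant $C_0$ exceeds all the exponents in the factors $\ell^C$ below. Then choose $\delta$ and $\epsilon$, in this order, as negative powers of $\ell$ such that
\begin{equation}\label{par}
B_1^2\Lambda^C\delta^c=o(1),\qquad B_1^4\delta^{-2}\epsilon=o(1).
\end{equation}
This fixes $M_1$. The letter $Q$ will denote various powers of $\ell$ that depend only on these choices. Finally, let $\lambda$ be the integer part of a power of $\ell$ so large that $Q\lambda^{-1/2}=o(\epsilon)$ for each of them. Let $S_1,S_2,S_3$ be the filters $S_B$ with $B=B_1$, $\lambda/\ell^2$ and $\lambda/20$.

Let $n=\lfloor\ell\rfloor$. We have $1-S_B=(1-S_B)(1-S_{B/3})^n$. Hence \eqref{ops}, (A2) and (A3) give
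\begin{equation}\label{hi}
|(1-S_2)v|\le L^{-100}W,\qquad |(1-S_2)U|\le L^{-100}.
\end{equation}

\subsection*{Step II} We define $u'$.

For $j=0,\dots,7$ let $n_j=(\cos\frac{j\pi}4,\sin\frac{j\pi}4)$, and let $d_j$ be the primitive integer vector in the direction $n_j$. Put
\[
q_j=4^j\lambda d_j,\qquad \Theta_j=q_j\cdot p-|q_j|^2t,\qquad \cE_jv=\tfrac12(v\cdot n_j)\,n_j^\perp\odot n_j^\perp .
\]
Then $\cE_{j+4}=-\cE_j$. Under the identifications $\mathbb R^2\cong\mathbb C\cong\mathcal S$, the map $\cE_j$ is a fixed multiple of $v\mapsto e^{ij\pi/4}v+e^{3ij\pi/4}\bar v$. The four coefficient vectors with $j\le3$ are orthogonal in $\mathbb R^4$. Therefore $\cE_0,\dots,\cE_3$ is a basis of the linear maps $\mathbb R^2\to\mathcal S$.

The feedback is
\[
\cB=-\frac{S_1\Xi\otimes v}{|v|^2+\delta^2W^2},\qquad\text{so that}\qquad \cB v=-(1-\varphi)S_1\Xi .
\]
Write $\cA=\sum\cA_j\cE_j$ and $\cB=\sum\cB_j\cE_j$, with $\cA_j=\cB_j=0$ for $j\ge4$. By \eqref{Bern}, $|\cB|\le CB_1^2\delta^{-1}\epsilon\eta$ and $|\nabla\cB|\le Q\eta$.

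With $D_j=|q_j|^{-2}\partial_t$, define
\[
\cT_j=2\big((D_j+1)^2+1\big)^{-1},\qquad\text{so that}\qquad (1+\cT_j)^{-1}=1-2\big((D_j+1)^2+3\big)^{-1}.
\]
Both operators are bounded on $L^\infty(\mathbb R_t)$ by an absolute constant, and $\cT_j$ fixes constants. Choose an absolute constant $C_1$ with $|\cA_j|\le C_1\Lambda/2$, and set
\[
a_j=\big(2C_1\Lambda\eta+2\cA_j\big)^{1/2},\qquad \beta_j=2a_j^{-1}(1+\cT_j)^{-1}\cB_j .
\]
Since $a_j$ is stationary,
\begin{equation}\label{alg}
\sum_j\tfrac12(a_j+\beta_j)\,\cT_j(a_j+\beta_j)\,\cE_j=\cA+\cB+O\big(B_1^4\delta^{-2}\epsilon^2\eta/\Lambda\big).
\end{equation}
We define
\[
b_j=S_2(a_j+\beta_j),\qquad u'=\nabla^\perp\sum_j|q_j|^{-1/2}b_j\sin\Theta_j .
\]
By \eqref{ops}, $|\nabla b_j|\le Q\sqrt\eta$ and $|b_j-a_j-\beta_j|\le Q\lambda^{-1}\sqrt\eta$. Moreover,
\begin{equation}\label{uprime}
u'=\sum_j|q_j|^{1/2}b_j\cos\Theta_j\,n_j^\perp+O(Q\lambda^{-1/2}\sqrt\eta),\qquad |u'|\le\ell^C(\lambda\Lambda\eta)^{1/2}.
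\end{equation}

\subsection*{Step III} We compute the mean stress produced by $u'$.

Set
\[
e_{1,0}=-\cG(u'\odot S_2v),\qquad e_{1,k+1}=-\cG(S_2U\odot e_{1,k}),\qquad e_1=\sum_{k=0}^ne_{1,k}.
\]
All these fields have spectrum within distance $O(\lambda/\ell)$ of the points $\pm q_j$. Thus $\cG$ acts here as $\cG(1-S_3)$, and \eqref{ops} gives
\begin{equation}\label{e1k}
|e_{1,k}|\le Q\lambda^{-1/2}(\ell^C\Lambda/\lambda)^k\sqrt\eta\,W .
\end{equation}
In particular $|e_{1,n}|\le L^{-100}W$.

Let $F$ have spectrum of size $O(\lambda/\ell)$, and let $q=q_j$. Freeze $F$ in the spatial convolution and use the first moment in Lemma \ref{filter}(2). In the norm $\|\cdot\|_{\sqrt\eta W,\infty}$ we obtain
\[
\cG(e^{iq\cdot p}F)=e^{iq\cdot p}(\partial_t+|q|^2)^{-1}\mathbb P(q)(iFq)+O(\ell^C\lambda^{-2}\|\nabla F\|),
\]
where $\mathbb P(q)$ is the projection onto $q^\perp$. Now $\mathbb P(q_j)(n_j^\perp\odot v)q_j=|q_j|(v\cdot n_j)n_j^\perp$. Taking $S_2v$ out of the time convolution causes a relative error $O(Q\lambda^{-2})$. With $c_j=(D_j+1-i)^{-1}b_j$, we conclude that
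\begin{equation}\label{e1}
e_1=-\sum_j|q_j|^{-1/2}(S_2v\cdot n_j)\,\Re(ic_je^{i\Theta_j})\,n_j^\perp+O(Q\lambda^{-3/2}\sqrt\eta\,W).
\end{equation}

Split $u'\odot e_1=Y_1+Y_2$, where $Y_1=S_3(u'\odot e_1)$. The frequencies $2q_j$ and $q_j\pm q_k$, $j\ne k$, have length at least $2\lambda$. So $Y_2$ has spectrum in $|\xi|\ge\lambda$, and $|Y_2|\le Q\eta W$. Since $\Im c_j=\frac12\cT_jb_j$, formulas \eqref{uprime} and \eqref{e1} give
\[
Y_1=\sum_j\tfrac12b_j(\cT_jb_j)\,\cE_jS_2v+O(Q\lambda^{-1}\eta W).
\]
By \eqref{alg}, \eqref{hi} and \eqref{par},
\begin{equation}\label{mean}
Y_1=\cA v-(1-\varphi)S_1\Xi+o(\epsilon)\,\eta W .
\end{equation}

\subsection*{Step IV} We solve the error equation.

Put
\[
e_0=-\cG(1-S_1)\Xi,\qquad e_2=-\cG(Y_2+u'\odot S_2e_0),\qquad e=e_0+e_1+e_2 .
\]
The field $e$ has no modes in $|\xi|\le B_1$. Substitution shows that \eqref{err} holds provided $\Xi=\cF(\Xi)$, where
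\begin{align*}
\cF(\Xi)={}&\Sigma+\big[S_1\Xi+Y_1-\cA v\big]+\big[U\odot(e_0+e_2)+u'\odot((1-S_2)e_0+e_2)\big]\\
&+\big[u'\odot(1-S_2)v+(1-S_2)U\odot e_1+S_2U\odot e_{1,n}\big].
\end{align*}

By \eqref{mean}, the first bracket equals $\varphi S_1\Xi+o(\epsilon)\eta W$. Its norm in $X$ is $o(\epsilon)$ by \eqref{Bern} and \eqref{par}. The third bracket is $o(\epsilon)$ by \eqref{hi}, \eqref{e1k} and $\eta\ge L^{-3}$.

For the second bracket, note that the argument of $\cG$ in $e_2$ has spectrum in $|\xi|\ge\lambda/2$. So \eqref{ops} and \eqref{uprime} give
\[
\|e_0\|_X\le\frac{\ell^C\epsilon}{B_1},\qquad
\|(1-S_2)e_0\|_X\le\frac{\ell^C\epsilon}{\lambda},\qquad
\|e_2\|_X\le\frac Q\lambda+\frac{\ell^C\Lambda^{1/2}\epsilon}{\lambda^{1/2}B_1}.
\]
The second bracket therefore has norm at most $\ell^C\Lambda B_1^{-1}\epsilon+Q\lambda^{-1/2}=o(\epsilon)$. We have shown that
\[
\|\cF(\Xi)-\Sigma\|_X=o(\epsilon)\qquad\text{whenever }\|\Xi\|_X\le4\epsilon .
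\]

The map $\cF$ is a polynomial of degree at most three, because $u'$, $e_0$ and $e_1$ are affine in $\Xi$. Restricting it to segments of length $2\epsilon$ shows that its derivative is $o(1)$ on the ball of radius $3\epsilon$. Since $\|\Sigma\|_X\le2\epsilon$, it is a contraction of that ball. Let $\Xi$ be the fixed point. All the data are $2\pi$-periodic in time, and by uniqueness so is $\Xi$.

\subsection*{Step V} We verify the remaining conclusions.

Let $\cF_s$ be the map obtained by translating $v$, $\Sigma$ and the $\Theta_j$ in time by $s$. Its fixed point is $\Xi(\cdot+s)$. Each term of $\cF$ is separately bounded by $\lambda^C$ in $X$, and differentiating one of these coefficients in time costs at most a power of $\lambda$. Hence $\|\cF_s(\Xi)-\cF(\Xi)\|_X\le\lambda^C|s|$. By the contraction property, $\Xi$ is Lipschitz in time with constant $\lambda^C$. The $b_j$ are band limited, so
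\[
|u'|+|\nabla u'|+|\nabla^2u'|+|\partial_tu'|\le\lambda^C\sqrt\eta .
\]
Together with (A2), this proves the bound on the force.

The field $w=v+e$ solves \eqref{lin} and has no modes in $|\xi|\le1$. It is bounded in $L^4$, and $u$ is smooth in space uniformly in time. Parabolic regularity gives $w\in L^\infty(\mathbb R;H^2)$.

Finally, by \eqref{sub} we have $|v|\ge\sqrt\delta\,W$ on half of every unit ball, while $\|e\|_{W,4}\le\epsilon=o(\delta)$. Hence $\|w(t)\|$ is bounded below uniformly in $t$.
\end{proof}

\section{An approximate solution}

\begin{thm}\label{exist}
There is an absolute constant $M$ with the following property. For every $M_1\ge1$ and all large $L$, there is an approximate solution with $\Lambda=\ell^M$, $\epsilon=\ell^{-M_1}$ and $\int_{\mathbb T}\eta\le\ell^{2M_1+202}$.
\end{thm}

\begin{proof}
We write $z=x+iy$, $\partial=\frac12(\partial_x-i\partial_y)$, $U=\nabla^\perp\Psi$ and $v=\nabla^\perp\psi$. Identify $T\in\mathcal S$ with $\sigma=\frac12(T_{11}-T_{22})-iT_{12}$, and put $\cD\sigma=\Im\bar\partial^2\sigma$. Then $\operatorname{curl}\operatorname{div}T=-4\cD\sigma$. The curl of $(\partial_t-\Delta)v+\operatorname{div}(U\odot v)$ is
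\begin{equation}\label{L}
\cL\psi=\partial_t\Delta\psi+16\,\cD(\partial\Psi\,\partial\psi-i\partial^2\psi).
\end{equation}
For real $\Phi$ we have $\cD\partial^2\Phi=0$ and $8\cD(i\partial\Phi)=\partial_x\Delta\Phi$.

\subsection*{Step I} We fix the parameters and the streams.

Let $K=\ell^{10}$. Choose $\theta\in[\ell^{-2},2\ell^{-2}]$ such that $\nu=K(K^2/\theta+\theta)$ is an integer. Put
\[
g=K^2/\theta-\theta,\qquad \gamma=g^{-1/2},\qquad H=100\gamma L,
\]
\[
R=\ell^{M_1+100},\qquad m=\lceil\ell^{30}R\rceil,\qquad A=4^{-m},\qquad A'=L^{-30}A .
\]
Thus $g\asymp\ell^{22}$, $\gamma\asymp\ell^{-11}$ and $H=o(\theta L)$. Let $S$ and $S^x$ be the filters with $B=\ell^2$. Their kernels decay at the rate $\mu=c\ell\to\infty$.

We superpose two configurations. The first is centered at $O_1=(0,0)$ and has wave number $k=2$. The second is centered at $O_2=(\pi L,H)$ and has $k=3$. Each is described in coordinates centered at its own center, with $|x|\le\pi L$. We take
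\[
\eta=\min\big\{1,\ (10R)^2\operatorname{dist}(p,\{O_1,O_2\})^{-2}\big\},\qquad\text{so that}\qquad\int\eta\le CR^2\ell .
\]
All cutoffs and profiles are built from fixed functions of Gevrey class $2$. By this and Cauchy's estimates, each derivative, up to order $\ell+10$, costs at most a factor $\ell^C$ in the upper bounds below. Here $C$ is independent of $M_1$.

Let
\[
\cU=\{R/2\le x\le0.95\pi L,\ |y|\le2\gamma x\}.
\]
The stream function of a configuration is $-gy\operatorname{sgn}x$ times a cutoff. The cutoff equals $1$ on $\cU$ and on its mirror image in the $y$-axis, and is supported in $\{R/4\le|x|\le0.99\pi L,\ |y|\le3\gamma|x|\}$. The supports for the two configurations are disjoint, and $\Psi$ is the sum of the two stream functions. Thus $U=(g,0)$ on $\cU$, and $U=(-g,0)$ on its mirror image. On each support, $|\nabla^jU|\le C_jg(\gamma|x|)^{-j}$. This gives (A2) and
\begin{equation}\label{U2}
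|\nabla^2U|+|\nabla^3U|\le C\ell^{44}R^{-2}\eta .
\end{equation}

\subsection*{Step II} We define the components of $\psi$.

\emph{Potential waves.} Let $h_0$ be the bounded periodic holomorphic function in $y>0$ whose real part on $y=0$ is $-2\theta|x|$. It is a power series in $e^{iz/L}$, and
\[
h_0'(z)=\frac{4i\theta}{\pi}\log\frac{1+e^{iz/L}}{1-e^{iz/L}} .
\]
Put $h(z)=h_0(z+i)$. On $y\ge-1/2$ we have $|h'|\le C\theta\ell\le C/\ell$. The function $F(z)=A'e^{ikz+h(z)}$ has only frequencies $\xi_1\ge k$, and for $y\ge0$
\begin{equation}\label{F}
|F|=A'\exp\big(-ky-2\theta|x|+O((1+y)/\ell)\big).
\end{equation}
Let $\chi_0(y)$ equal $1$ on $[1,1.8\pi L]$ and be supported in $[0,1.9\pi L]$. Set
\[
\psi_{\rm p}=2\Re\,\partial^2\big(\chi_0(y)F(z)+\chi_0(-y)F(-z)\big).
\]
The \emph{sizes} of the two waves are $|F(\pm z)|$ on $0\le\pm y\le1.9\pi L$.

\emph{Ring.} Write $\zeta=(z-2iR)/R=e^{s+i\vartheta}$. Fix an even positive function $\phi$ such that $\phi'(\tau)<0$ for $\tau>0$, $\phi=\cos\tau$ near $0$, and $\phi=e^{-|\tau|}$ for $|\tau|\ge1$. For $|ms|\le1$ put
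\[
\psi_{\rm r}=\phi(ms)\cos m\vartheta .
\]
For $\pm ms\ge1$ put $\psi_{\rm r}=2\Re\,\partial^2(\chi_1F_\pm)$. Here $F_\pm$ is the multiple of $\zeta^{2\mp m}$ with $F_\pm''=\frac12\zeta^{\mp m}$. The cutoff $\chi_1$ is radial in $\zeta$, equals $1$ for $1/5\le|\zeta|\le5$, and is supported in $1/6\le|\zeta|\le6$. The two formulas match smoothly. The size of the ring is $e^{-m|s|}$ on $1/6\le|\zeta|\le6$.

\emph{Wakes.} Let $(r,\vartheta')$ be the polar coordinates of $(x,y)$, and let $\kappa=g/2+\theta-iK$. Then $\kappa^2=g^2/4-i\nu$. Consequently
\[
E=r^{-1/2}\cos(\vartheta'/2)\,e^{gx/2-\kappa r-i\nu t}
\]
solves $(\partial_t+g\partial_x-\Delta)E=0$ in $x>0$. On $\cU$ we have
\begin{equation}\label{E}
|E|\asymp x^{-1/2}e^{-\theta r-g(r-x)/2},\qquad \partial_x\log E=iK+O(1),\qquad \partial_y\log E=O(\ell^{11}),
\end{equation}
and the higher derivatives of $\log E$ are $O(1)$. Let $\chi_2$ equal $1$ on
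\[
\cV=\{2R\le x\le0.8\pi L,\ |y|\le\gamma x/2\}
\]
and be supported in $\{R\le x\le0.9\pi L,\ |y|\le\gamma x\}$. Set
\[
\psi_{\rm w}=A\Re\,\partial_x(1-S^x)(\chi_2E).
\]
Its size is $A|E|$ on $\cU$. The second wake is the mirror image of this one in the $y$-axis and is treated in the same way.

Let $\psi$ be the sum, over both configurations, of $\psi_{\rm p}$, $(1-S)\psi_{\rm r}$ and the two wakes. By construction, $\psi$ has no modes in $|\xi|\le1$.

\subsection*{Step III} We define $W$ and show that the cutoffs act only where they do not matter.

Let $W$ be the maximum of all the sizes defined at a given point, and let $W_0$ be the maximum of the four potential sizes. For $y\ge1.8\pi L$, formula \eqref{F} shows that $|F(z)|$ is at most $e^{-L}$ times the size of the opposite wave of the same configuration. The two sizes agree on $y=0$. So $W_0$ is a weight of slope $5$, and in the coordinates of either configuration
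\begin{equation}\label{low}
W\ge W_0\ge A'e^{-5(1+|p|)} .
\end{equation}

We claim that every component has size at most $L^{-20}W$ wherever its cutoff differs from $1$. We have just checked this for $|y|\ge1.8\pi L$. The other cases are as follows.
\begin{enumerate}
\item[(a)] Where the ring is cut off, its size is at most $5^{-m}$, while $W\ge A'e^{-50R}$ by \eqref{low}.
\item[(b)] For $|x|\le2.1R$ and $|y|\le5\gamma R$, the ring has size at least $3^{-m}$. The wakes and the potential waves have size at most $CA$.
\item[(c)] For $x\ge0.8\pi L$ in $\cU$, the wake has size at most $CAe^{-0.8\theta\pi L}$. The same bound holds for the potential waves of this configuration when $|x|\ge0.8\pi L$ and $|y|\le1$. In both regions, a potential wave of the other configuration has size at least
\[
A'e^{-0.4\theta\pi L-8H-1}\ge Ae^{-0.5\theta\pi L}.
\]
\item[(d)] For $|y|\ge\gamma x/2$ in $\cU$, the wake has size at most $CAe^{-x/20}$, while $W_0\ge A'e^{-x/40}$.
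\item[(e)] For $2R\le|x|\le0.8\pi L$ and $|y|\le1$, the potential waves of this configuration have size at most $CA'e^{-2\theta|x|}$. The wake has size at least $cAL^{-1/2}e^{-\theta|x|}$.
\end{enumerate}
This proves the claim. It follows that $W$ is continuous, and is a weight of slope $\ell^C$. We call a term \emph{negligible} if it is bounded by $L^{-10}W$, with each derivative costing a factor $\ell^C$ as above.

\subsection*{Step IV} We estimate the effect of the filters.

The function $\psi_{\rm r}$ has angular frequency $m$. It is therefore orthogonal to all polynomials of degree less than $m$. For $|\xi|\le5\ell^2$, Taylor's formula gives
\[
\Big|\int\psi_{\rm r}e^{-i\xi\cdot p}\,dp\Big|\le\|\psi_{\rm r}\|_{L^1}\frac{(6R|\xi|)^m}{m!}\le\ell^{-m}.
\]
Thus $|S\psi_{\rm r}|\le\ell^{C-m}$ everywhere. For $|p|\ge m$, the kernel bound gives $|S\psi_{\rm r}|\le\ell^Ce^{-\mu|p|/2}$. Use the first estimate for $|p|\le m$ and the second for $|p|\ge m$. By \eqref{low}, $S\psi_{\rm r}$ is negligible.

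The set $\cU$ is convex and $\partial_x\log|E|=O(1)$ on it. Hence
\begin{equation}\label{SE}
|\partial_x^jS^x(\chi_2E)|\le C_j\ell^{2j+1}|E|\qquad\text{on }\cU .
\end{equation}

We next observe that distant sources contribute negligibly. Suppose that $(x',y)\in\operatorname{supp}\chi_2$ is at distance $d\ge x'/40$ from $p=(x,y)$. Since $x'\ge R$ and $\mu\to\infty$, \eqref{low} gives
\begin{equation}\label{far}
Ae^{-\mu d/2}\le L^{-20}W(p).
\end{equation}
If $p\notin\cU$, then $d\ge x'/20$ for every such point. So $\psi_{\rm w}$ is negligible outside $\cU$.

Let $J=A(\partial_t+g\partial_x-\Delta)(\chi_2E)$, which vanishes on $\cV$. We show that $(1-S^x)J$ is negligible. By (c) and (d), the part of $J$ with $x'\ge2R$ is bounded by $\ell^CL^{-20}W_0$. The filter preserves this bound up to a factor $\ell^C$, since $W_0$ has slope $5$. For the part with $x'\le2R$, use (b) when $d\le R/20$ and \eqref{far} otherwise.

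These estimates also prove the upper bounds in (A3).

\subsection*{Step V} We prove (A4) and (A5).

For a wake, \eqref{L} gives
\[
\cL\psi_{\rm w}=\cD\Big(8i\partial\,\Re(1-S^x)J+16\big(\partial\Psi-\tfrac{ig}2\big)\partial\psi_{\rm w}\Big).
\]
Since $\partial\Psi=ig/2$ on $\cU$, the expression in parentheses is negligible by Step IV. By \eqref{L}, $\cL S\psi_{\rm r}$ is also $\cD$ of a negligible function.

Next let $\tilde\psi=2\Re\,\partial^2Z$, where $Z$ is any smooth stationary complex function, and put
\begin{equation}\label{Airy}
\Phi=2\Re\big(\partial\Psi\,\partial Z-2\,\partial^2\Psi\,Z-i\partial^2Z\big).
\end{equation}
Then $\cL\tilde\psi=\cD\sigma$, with
\begin{equation}\label{sigma}
\sigma=16\big(\partial\Psi\,\partial\tilde\psi-i\partial^2\tilde\psi-\partial^2\Phi\big).
\end{equation}
On expanding, the terms $\partial\Psi\,\partial^3Z$, $\partial^2\Psi\,\partial^2Z$ and $\partial^4Z$ cancel. What remains satisfies
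\[
|\sigma|\le\ell^C\sum_{j\le3}|\nabla^j\bar\partial Z|+C\big(|\nabla^2U|+|\nabla^3U|\big)\big(|Z|+|\nabla Z|\big).
\]
We apply this to the potential waves, and to the ring in the region $|ms|\ge1$. In these cases $\bar\partial Z$ is negligible by Step III, and $|Z|+|\nabla Z|\le CW$. By \eqref{U2}, $|\sigma|=o(\epsilon)\eta W$.

It remains to treat the annulus $|ms|\le1$, near which $\Psi=0$. Just outside it, \eqref{Airy} reads
\[
\Phi=-\operatorname{sgn}(s)\,e^{-m|s|}\sin m\vartheta .
\]
Extend this to the annulus as $\tilde\phi(ms)\sin m\vartheta$, with a fixed profile $\tilde\phi$ that vanishes near $0$. In the annulus, \eqref{sigma} becomes
\[
\sigma_{\rm r}=-16\,\partial^2(\Phi+i\psi_{\rm r}).
\]
This function vanishes to infinite order on the boundary of the annulus, because $\Phi+i\psi_{\rm r}$ is antiholomorphic just outside.

The critical points of $\psi_{\rm r}$ in the annulus are the points with $s=0$ and $\sin m\vartheta=0$. Near them $\Phi=0$ and $\psi_{\rm r}=\cos ms\cos m\vartheta$. The coordinates $(s,\vartheta)$ are conformal, so at these points the Hessian of $\psi_{\rm r}$ is a nonzero multiple of the identity. Thus the zeros of $\nabla^\perp\psi_{\rm r}$ are nondegenerate, and $\sigma_{\rm r}$ vanishes at them.

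Apply Hadamard's lemma near these zeros, divide by $|\nabla\psi_{\rm r}|^2$ away from them, and use a partition of unity. We obtain a field $\cA$, supported in the annulus, such that $\cA\nabla^\perp\psi_{\rm r}$ is the stress identified with $\sigma_{\rm r}/4$. The construction is uniform in the variables $(ms,m\vartheta)$. Therefore $|\cA|\le C\ell^{30}$ and $|\nabla\cA|\le C\ell^{60}$. We do this for both rings. On each annulus $W\asymp1$, $\eta=1$, and $v-\nabla^\perp\psi_{\rm r}$ is negligible.

Summing all contributions gives
\[
\cL\psi=\operatorname{curl}\operatorname{div}(\Sigma-\cA v),\qquad |\Sigma|\le\epsilon\eta W .
\]
Solenoidal fields of zero mean are determined by their curl, so (A5) follows.

\subsection*{Step VI} We prove the lower bound in (A3).

On an annulus, $|\nabla\psi|+|\nabla^2\psi|\ge cW$ by the nondegeneracy just noted. At any other point, at most one ring and one wake have a size. Call these sizes $W_{\rm r}$ and $W_{\rm w}$, with value zero if absent. By Step III, a component whose size exceeds $L^{-20}W$ is not cut off at that point.

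Derivatives of order $j$ of the potential waves are $O(W)$. Up to negligible terms, those of the wake are $O(\ell^{11j+12}W_{\rm w})$, and those of the ring are $O(\ell^{30j}W_{\rm r})$. There are three cases.
\begin{enumerate}
\item If $W_{\rm r}\ge\ell^{-300}W$, the ring contributes at least $c\ell^{900}W_{\rm r}\ge c\ell^{600}W$ to $|\partial^{30}\psi|$. All other terms are $O(\ell^{342}W)$.
\item Suppose $W_{\rm r}<\ell^{-300}W$ and $W_{\rm w}\ge K^{-7}W$. By \eqref{E} and \eqref{SE}, for $j=8,9$,
\[
\partial_x^j\psi=A\Re\big((iK)^{j+1}E\big)+o(K^{j+1}W_{\rm w}).
\]
One of these two derivatives has modulus at least $W$.
\item In the remaining case, $W$ is the size of a potential wave. Let $Z_1,\dots,Z_4$ be the values of the four potential waves, including their cutoffs. Let $\omega_1,\dots,\omega_4$ be the corresponding numbers $\pm2i,\pm3i$. For $1\le j\le4$,
\[
\partial^j\psi=\sum_a\omega_a^{j+2}Z_a+o(W).
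\]
The Vandermonde matrix is invertible and $\max|Z_a|=W$. So one of these derivatives has modulus at least $cW$.
\end{enumerate}
This proves (A3). All the exponents entering $\Lambda$ are independent of $M_1$, and the proof is complete.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Take $M$ from Theorem \ref{exist} and then $M_1$ from Theorem \ref{exact}. These theorems provide $u$ and $w$ on $\mathbb T$. By \eqref{lin}, both fields $u\pm\varepsilon w$ solve the NSE with the force
\[
\tilde f=\partial_tu-\Delta u+\Pd(u\otimes u)+\varepsilon^2\,\Pd(w\otimes w).
\]
Since $w\in L^\infty(\mathbb R;H^2)$, we can choose $\varepsilon>0$ so small that $\sup_t\|\tilde f\|\le\ell^C$. On $[0,2\pi]^2$ define
\[
u_{1,2}(p,t)=L(u\pm\varepsilon w)(Lp,L^2t),\qquad f(p,t)=L^3\tilde f(Lp,L^2t).
\]
These fields solve \eqref{NSE}, and $\|f(t)\|=L^2\|\tilde f(L^2t)\|\le L^2\ell^C$. The modes $|\xi|\le1$ become the modes $|k|\le L$. Hence $P_Lu_1=P_Lu_2$, while $\inf_t\|u_1-u_2\|>0$.
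\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The upper bound is \eqref{JT}. Let $L$ be the largest integer with $L^2(\log L)^C\le G$. There are at least $L^2$ modes with $0<|k|\le L$, and by Theorem \ref{main} they are not determining at level $G$. This gives the lower bound after $C$ is increased. Any rule based on $f$ and $P_Lu$ returns the same approximation for $u_1$ and for $u_2$, so it cannot converge to both.
\end{proof}

\section{Appendix A}

We prove Lemma \ref{filter}, using the classical construction of cutoffs by repeated convolution \cite[\S1.3]{Ho}. Let $\chi$ be the convolution of the indicator function of $[-2,2]$ with the uniform probability densities on
\[
\Big[-\frac1{4i\ell},\frac1{4i\ell}\Big],\qquad 1\le i\le L^2 .
\]
The half-widths sum to less than $1$, so $\chi$ equals $1$ on $[-1,1]$ and is supported in $[-3,3]$. Putting one derivative on each of the first $j$ densities gives $|\chi^{(j)}|\le(4\ell j)^j$ for $j\le L^2$.

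Suppose that a symbol $\mathfrak m$ is supported in $|\xi|\le CB'$ and satisfies
\begin{equation}\label{symb}
|\partial_{\xi_i}^j\mathfrak m|\le a\,(C\ell j/B')^j,\qquad 0\le j\le L^2,\quad i=1,2 .
\end{equation}
Integrating by parts $j$ times bounds its kernel on $\mathbb R^2$ by $CaB'^2\big(C\ell j/(B'|p|)\big)^j$. We optimize in $j$. For $B'|p|\le eC\ell L^2$ the bound is
\[
CaB'^2e^{-2cB'|p|/\ell}.
\]
For larger $|p|$ it is
\[
CaB'^2e^{-L^2/2}\big(C\ell L^2/(B'|p|)\big)^{L^2/2}.
\]
The kernel on $\mathbb T$ is the periodization of this kernel. The second regime is harmless, because $e^{\mu|p|}\le e^{5L\ell^M}$ on $\mathbb T$. Taking $B'=B$ and $\mathfrak m=\xi^\alpha\chi(\xi_1/B)\chi(\xi_2/B)$ proves (1). The one-dimensional case is identical.

For (2), write
\[
1-S_B=\sum_{n\ge0}(S_{3B'}-S_{B'}),\qquad B'=3^nB .
\]
The $n$th symbol is supported in $B'\le|\xi|\le13B'$. Around each point of this region, the symbol of $e^{s\Delta}\Pd$ is holomorphic in each variable on a disc of radius $B'/10$, and is bounded there by $CB'e^{-sB'^2/2}$. Cauchy's estimates and Leibniz's rule give \eqref{symb} for the product, with $a=CB'e^{-sB'^2/2}$. Integrating the resulting kernel bound in $p$ and $s$ shows that the $n$th term contributes at most $\ell^C/B'$ to (2). Summing over $n$ completes the proof. \qed

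\end{document}
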